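\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\Di}{\lozenge}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\ev}{\mathsf F}
\newcommand{\hf}{\mathsf G}
\newcommand{\tg}[1]{\langle #1\rangle}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\seq}{\succcurlyeq}
\newcommand{\gen}{\Rrightarrow}
\newcommand{\DA}{\mathsf{DTL_A}}
\newcommand{\DB}{\mathsf{DTL_B}}
\newcommand{\cl}{\mathcal}

\title{An axiomatization of dynamic topological logic\\ over compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fern\'andez-Duque has axiomatized dynamic topological logic over arbitrary spaces and shown that complete metric spaces validate additional formulas. We give a finitary calculus, with one auxiliary connective, which derives exactly those formulas of the standard language that are valid on complete metric spaces. These are also the validities of compact Hausdorff spaces and of the Cantor space. Changing the side condition of one rule gives the logic of Alexandrov spaces, that is, of Kripke frames. Both logics are therefore computably enumerable, although they are undecidable. The proof uses the method of simulation formulas and possible moments with which Di\'eguez and Fern\'andez-Duque axiomatized the intuitionistic `eventually'.
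\end{abstract}

\section{Introduction}

Dynamic topological logic describes the iteration of a continuous map by combining topological closure with the tenses `next' and `eventually'. It was introduced by Kremer and Mints \cite{KM}, following Artemov, Davoren and Nerode \cite{ADN}, and one of its basic problems is to axiomatize the validities of natural classes of spaces. Most of topological dynamics takes place on compact or completely metrizable spaces. There the logic is sensitive to the Baire category theorem, because `eventually' denotes a countable union. We will axiomatize the logic of these spaces, and by the same argument the logic of Kripke frames.

\subsection{State-of-the-art}

Without `eventually', arbitrary spaces, Kripke frames and the Cantor space all have the same decidable logic \cite{ADN,MZ}. The full language is much harder. Konev, Kontchakov, Wolter and Zakharyaschev proved that its logic is undecidable \cite{KKWZ}, and is not computably enumerable if the map is required to be a homeomorphism \cite{KKWZh}. They also used Kruskal's theorem to enumerate the validities in which `eventually' does not occur under a topological operator \cite{KKWZ}.

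Fern\'andez-Duque removed this restriction for the class of all spaces by means of non-deterministic quasimodels \cite{FDnd}. He then gave an axiomatization using a polyadic `tangled' closure operator \cite{FDax}, and showed that the original language admits no finite one \cite{FDnf}. The logic of scattered spaces was axiomatized by Fern\'andez-Duque and Montacute \cite{FM}.

Two prominent classes are not covered by these results. For complete metric spaces, it is shown in \cite{FDmet} that the logic is strictly larger than that of all spaces and equals that of the Cantor space, but its validities are not characterized. For Alexandrov spaces the logic is again strictly larger \cite{KM}. Its intuitionistic fragment is decidable \cite{BDF}, and Chopoghloo and Moniri \cite{CM} axiomatized the whole logic using a rule with infinitely many premises. To our knowledge, it has remained open whether either logic is computably enumerable.

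\subsection{Our main result}

We define two finitary calculi, $\DB$ and $\DA$. A formula of the standard language is derivable in $\DB$ exactly when it is valid on all hereditarily Baire spaces, or equivalently on the Cantor space (Theorem \ref{thmB}). It is derivable in $\DA$ exactly when it is valid on all Alexandrov spaces (Theorem \ref{thmA}). Derivations may use an auxiliary connective, and we claim completeness only for formulas without it.

We follow the strategy of Di\'eguez and Fern\'andez-Duque \cite{DF}, which in turn builds on \cite{FDax}. Finite labelled trees, called \emph{moments}, are described by simulation formulas. One keeps the moments which the calculus cannot refute, and shows that they realize their eventualities by turning a set of reachable moments into an inductive invariant. There will be infinitely many moments, so, as in \cite{KKWZ,FDnd,FDax}, we also need Kruskal's theorem.

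The obstacle to building a compact model is that its limit points must realize their eventualities too. To overcome it we give each moment a \emph{generic} type, and describe this type by a version of the tangled closure based on category instead of density. The resulting connective interacts well with both continuous maps and countable unions. The induction argument can then be applied to generic types, and the paths it produces are assigned to the limit points.

\subsection*{Layout}
Section \ref{secSyn} presents the calculi. Section \ref{secLab} defines moments and Section \ref{secSim} studies their simulation formulas. Section \ref{secInit} collects the possible moments into a quasimodel, whose eventualities are treated in Section \ref{secOm}. Section \ref{secMod} builds the models and proves completeness. Soundness is verified in Appendix \ref{apSound} and undecidability in Appendix \ref{apUnd}.

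\section{Syntax and semantics}\label{secSyn}

The standard language $\cl L$ is generated from propositional variables by $\bot$, $\to$, $\Di$ (`closure'), $\nx$ (`next') and $\ev$ (`eventually'). The other Boolean connectives are defined classically, $\Box=\neg\Di\neg$ and $\hf=\neg\ev\neg$. The language $\cl L^+$ has instead of $\Di\varphi$ a formula $\tg\Gamma\varphi$ for each finite set $\Gamma$ of $\cl L^+$-formulas. We identify $\Di$ with $\tg\varnothing$, so that $\cl L\subseteq\cl L^+$.

\subsection{Semantics}

A \emph{model} consists of a topological space $X$, a continuous map $f\colon X\to X$ and an arbitrary set $\val p\subseteq X$ for each variable $p$. Boolean connectives are interpreted as usual, $\val{\Di\varphi}$ is the closure of $\val\varphi$, and
\[\val{\nx\varphi}=f^{-1}\val\varphi,\qquad \val{\ev\varphi}=\bigcup_{n\ge0}f^{-n}\val\varphi .\]
A formula is \emph{valid} on a class of spaces if it holds everywhere in every model on a space of the class.

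A space is \emph{Alexandrov} if its open sets are the upward closed sets of a preorder. It is \emph{hereditarily Baire} if each closed subspace is a Baire space. Complete metric spaces and locally compact Hausdorff spaces are hereditarily Baire, by the Baire category theorem.

The logics of these two classes are incomparable. The formula $\Di\ev p\to\ev\Di p$ is valid on Alexandrov spaces, but fails at $0^\omega$ for the shift on $2^\omega$ if $p$ means `the first digit is $1$'. In the other direction, consider
\[\Box\big(\hf(\Di p\to q)\wedge\hf(\neg\Di p\to(q\leftrightarrow\nx\neg q))\wedge\ev\Di p\wedge\Di q\wedge\Di\neg q\big).\]
This holds on $(\mathbb N,\le)$ if $f(n)=\max(n-1,0)$, $p$ means `zero' and $q$ means `even'. It is not satisfiable on a Baire space. Indeed, partition a neighbourhood witnessing the $\Box$ according to the time of first entry into $\val{\Di p}$. The parts are locally closed, so one has non-empty interior. But $q$ is constant on each part, contradicting $\Di q\wedge\Di\neg q$.

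We now interpret $\cl L^+$. We say that $A$ is \emph{dense in} $D$ if $D\subseteq\overline{A\cap D}$.

\begin{defn}
Let $\cl A$ be a finite family of subsets of $X$. A set $P\subseteq X$ is \emph{$\cl A$-thin} if there is no non-empty $D\subseteq X$ in which $P$ and all members of $\cl A$ are dense. It is \emph{$\cl A$-meagre} if it is a countable union of $\cl A$-thin sets.

In the \emph{$\mathsf A$-reading}, \emph{small} means thin, and in the \emph{$\mathsf B$-reading} it means meagre. In either reading, $x\in\val{\tg\Gamma\varphi}$ if and only if there is no open $U\ni x$ for which $U\cap\val\varphi$ is $\{\val\gamma:\gamma\in\Gamma\}$-small.
\end{defn}

Only the empty set is $\varnothing$-small, so both readings agree with the standard semantics on $\cl L$. In the $\mathsf A$-reading, $\tg\Gamma\varphi$ is the tangled closure of $\Gamma\cup\{\varphi\}$ \cite{DO,FDax}.

\subsection{The axiomatization}

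Both calculi have the following axioms, where $\nx\Gamma=\{\nx\gamma:\gamma\in\Gamma\}$.
\begin{enumerate}[label=(A\arabic*)]
\item All classical tautologies.
\item\label{aNext} $\neg\nx\bot$ and $\nx(\varphi\to\psi)\leftrightarrow(\nx\varphi\to\nx\psi)$.
\item\label{aFix} $\ev\varphi\leftrightarrow\varphi\vee\nx\ev\varphi$.
\item\label{aRefl} $\varphi\wedge\bigwedge\Gamma\to\tg\Gamma\varphi$.
\item\label{aClosed} $\Di\tg\Gamma\varphi\to\tg\Gamma\varphi$.
\item\label{aDense} $\tg\Gamma\varphi\to\Di(\gamma\wedge\tg\Gamma\varphi)$, for $\gamma\in\Gamma$.
\item\label{aAdd} $\neg\tg\Gamma\bot$ and $\tg\Gamma(\varphi\vee\psi)\to\tg\Gamma\varphi\vee\tg\Gamma\psi$.
\item\label{aSide} $\tg{\Gamma,\gamma\vee\delta}\varphi\to\tg{\Gamma,\gamma}\varphi\vee\tg{\Gamma,\delta}\varphi$.
\item\label{aCont} $\tg{\nx\Gamma}\nx\varphi\to\nx\tg\Gamma\varphi$.
\end{enumerate}
Their rules are the following.
\begin{enumerate}[label=(R\arabic*)]
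\item Modus ponens.
\item\label{rNec} From $\varphi$ infer $\nx\varphi$.
\item\label{rMon} From $\varphi\to\psi$ and, for each $\delta\in\Delta$, a premise $\gamma_\delta\to\delta$ with $\gamma_\delta\in\Gamma\cup\{\varphi\}$, infer $\tg\Gamma\varphi\to\tg\Delta\psi$.
\item\label{rBaire} From $\theta\to\Di(\gamma\wedge\theta)$ for each $\gamma\in\Gamma$, infer $\theta\to\tg\Gamma\Di\theta$.
\item\label{rInd} From $I(\nx p)\to\nx I(p)$ and $\neg I(\varphi)$ infer $\neg I(\ev\varphi)$, where $I(p)$ is a context.
\end{enumerate}
The calculi differ only in what counts as a \emph{context}. In $\DB$ it is a finite disjunction of formulas of the forms
\[\alpha\wedge p\qquad\text{and}\qquad\tg\Gamma(\alpha\wedge p).\]
In $\DA$ it is a finite disjunction of formulas of the form
\[\alpha_0\wedge\Di(\alpha_1\wedge\dots\wedge\Di(\alpha_k\wedge p)\dots),\qquad k\ge0.\]
In both cases the variable $p$ may occur only where displayed. Unless we specify otherwise, $\vdash$ and `consistent' refer to either one of the calculi.

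Call $\chi$ \emph{closed} if $\vdash\Di\chi\to\chi$, and \emph{open} if $\neg\chi$ is closed.

\begin{lem}\label{lemDer}
\begin{enumerate}
\item Provably, $\nx$ commutes with the Boolean connectives, $\Di$ is an $\mathsf{S4}$ diamond, and $\Di\nx\varphi\to\nx\Di\varphi$. Each $\tg\Gamma\varphi$ is closed, as are finite conjunctions and disjunctions of closed formulas.
\item\label{itLoc} If $\chi$ is open, then $\vdash\chi\wedge\tg\Gamma\varphi\to\tg\Gamma(\varphi\wedge\chi)$.
\item\label{itSplit} Suppose that $\vdash\varphi\to\bigvee\Phi$ and $\vdash\gamma_i\to\bigvee\Phi_i$ for $1\le i\le n$, with $\Phi,\Phi_i$ finite. Then $\tg{\gamma_1,\dots,\gamma_n}\varphi$ provably implies the disjunction of all $\tg{\gamma_1',\dots,\gamma_n'}\varphi'$ with $\gamma_i'\in\Phi_i$ and $\varphi'\in\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
The first item follows from \ref{aNext}, \ref{rNec} and \ref{aClosed}, together with \ref{aRefl}, \ref{aAdd}, \ref{aCont} and \ref{rMon} for $\Gamma=\Delta=\varnothing$. For the second, $\tg\Gamma\varphi$ implies $\tg\Gamma(\varphi\wedge\chi)\vee\tg\Gamma\neg\chi$. By \ref{rMon} the last disjunct implies $\Di\neg\chi$, and hence $\neg\chi$. For the third, replace each argument by its disjunction using \ref{rMon}, and distribute using \ref{aAdd} and \ref{aSide}. If one of the disjunctions is empty, the antecedent is refuted by \ref{aDense} and \ref{aAdd}.
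\end{proof}

The following is proven in Appendix \ref{apSound}.

\begin{theorem}\label{thmSound}
$\DB$ is sound for hereditarily Baire spaces in the $\mathsf B$-reading, and $\DA$ is sound for Alexandrov spaces in the $\mathsf A$-reading.
\end{theorem}

\section{Labelled structures}\label{secLab}

From now on we fix a consistent formula $\varphi_*\in\cl L$, for which we will build a model. Let $\Sigma$ be its set of subformulas.

\subsection{Types}

We identify $s\subseteq\Sigma$ with the formula $\bigwedge s\wedge\bigwedge_{\psi\in\Sigma\setminus s}\neg\psi$, and call $s$ a \emph{type} if this formula is consistent. For types $s,s'$ we write $s\leadsto s'$ if $s\wedge\nx s'$ is consistent. The disjunction of all types is provable, and so
\begin{equation}\label{eqTypes}
\vdash s\to\nx\bigvee\{s':s\leadsto s'\}.
\end{equation}
If $s\leadsto s'$, then \ref{aNext} and \ref{aFix} give, for $\nx\psi\in\Sigma$ and $\ev\psi\in\Sigma$ respectively,
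\begin{equation}\label{eqSens}
\nx\psi\in s\iff\psi\in s',\qquad \ev\psi\in s\iff\psi\in s\text{ or }\ev\psi\in s'.
\end{equation}
In particular, an eventuality persists along $\leadsto$ until it is realized.

\begin{lem}\label{lemTruth}
Let $f\colon X\to X$ be continuous and let $\lambda$ assign a type to each point, so that
\begin{enumerate}[label=(\alph*)]
\item if $\Di\psi\in\Sigma$, then $\{x:\Di\psi\in\lambda(x)\}$ is the closure of $\{x:\psi\in\lambda(x)\}$;
\item $\lambda(x)\leadsto\lambda(f(x))$ for all $x$;
\item if $\ev\psi\in\lambda(x)$, then $\psi\in\lambda(f^n(x))$ for some $n\geq 0$.
\end{enumerate}
Put $\val p=\{x:p\in\lambda(x)\}$. Then $\val\psi=\{x:\psi\in\lambda(x)\}$ for all $\psi\in\Sigma$.
\end{lem}

\begin{proof}
By induction on $\psi$. The Boolean cases hold because types are consistent, the case of $\Di$ is (a), and that of $\nx$ follows from (b) and \eqref{eqSens}. For $\ev$, one inclusion is (c). The other follows by applying \eqref{eqSens} backwards along the orbit.
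\end{proof}

\subsection{Moments}

\begin{defn}
\emph{Moments} are defined inductively. A triple $c=(t_c,K_c,\cl D_c)$ is a moment if $K_c$ is a set of types, $t_c\in K_c$, $\cl D_c$ is a finite, possibly empty, set of moments, and $\psi$ occurs in $c$ whenever $\Di\psi\in s\in K_c$. Here
\[\sub(c)=\{c\}\cup\bigcup_{d\in\cl D_c}\sub(d),\]
and $\psi$ \emph{occurs} in $c$ if $\psi\in s'\in K_e$ for some $e\in\sub(c)$ and some $s'$. We call $t_c$ the \emph{generic type} of $c$.
\end{defn}

Informally, $c$ describes a closed set in which each type of $K_c$ is dense, the type $t_c$ is non-meagre, and the sets described by $\cl D_c$ accumulate everywhere.

\begin{defn}
By recursion on $c$, we put $c\gen e$ if
\begin{enumerate}[label=(\alph*)]
\item $t_c\leadsto t_e$,
\item for each $s\in K_c$ there is $s'\in K_e$ with $s\leadsto s'$, and
\item for each $d\in\cl D_c$ there is $d'\in\cl D_e$ with $d\gen d'$.
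\end{enumerate}
A \emph{world} is a pair $w=(s,c)$ with $s\in K_c$, and its \emph{label} is $\ell(w)=s$. We put $(s,c)\peq(s',c')$ if $c'\in\sub(c)$. We put $(s,c)\mathrel S(s',c')$ if $s\leadsto s'$ and $c\gen e$ for some $e\in\sub(c')$.

A \emph{chain} is a finite non-empty sequence $\bar w=(w_0,\dots,w_k)$ with $w_0\peq\dots\peq w_k$. The relation $S$ applies componentwise to chains of equal length. We identify worlds with chains of length one.
\end{defn}

There are countably many worlds, and $\peq$ is a preorder in which each world has finitely many worlds above it.

\begin{lem}\label{lemConf}
If $(s,c)\mathrel S(s',c')$ and $d\in\sub(c)$, then $d\gen d'$ for some $d'\in\sub(c')$. Consequently $S$ is \emph{forward-confluent}: if $w\mathrel S v$ and $w\peq w'$, then $w'\mathrel S v'$ for some $v'\seq v$.
\end{lem}

\begin{proof}
Iterate clause (c) for the first claim, and then apply clause (b) for the second.
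\end{proof}

\section{Simulation formulas}\label{secSim}

Our simulation formulas carry a parameter, which is evaluated at the generic type of a moment or at the last world of a chain.

\begin{defn}
For a formula $\alpha$, a moment $c$, a world $w=(s,c)$ and a chain $w\bar v$, define recursively
\begin{align*}
\Sim(c,\alpha)&=\tg{K_c\cup\{\Sim(d):d\in\cl D_c\}}(t_c\wedge\alpha),\\
\Sim(w,\alpha)&=(s\wedge\Sim(c))\wedge\alpha,\\
\Sim(w\bar v,\alpha)&=\Sim(w,\Di\Sim(\bar v,\alpha)),
\end{align*}
where $\Sim(x)$ abbreviates $\Sim(x,\top)$. Put $\tau(c)=t_c$, and let $\tau(\bar w)$ be the label of the last world of $\bar w$.
\end{defn}

\begin{lem}\label{lemBasic}
\begin{enumerate}
\item\label{itSub} If $e\in\sub(c)$ and $s\in K_e$, then $\Sim(c)$ provably implies both $\Sim(e)$ and $\Di(s\wedge\Sim(e))$.
\item\label{itRoot} If $c=(s,\{s\},\cl D)$ is a moment, then $\vdash s\wedge\bigwedge_{d\in\cl D}\Sim(d)\to\Sim(c)$.
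\item\label{itPar} Let $x$ be a moment or a chain. Then $\vdash\neg\Sim(x,\bot)$. If $\vdash\tau(x)\wedge\alpha\to\beta$, then $\vdash\Sim(x,\alpha)\to\Sim(x,\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \ref{aDense} and \ref{aClosed}, $\vdash\Sim(c)\to\Sim(d)$ for $d\in\cl D_c$. Iterating gives $\Sim(e)$, and \ref{aDense} with $\gamma=s$ completes the first item. The second follows from \ref{aRefl}, and the third from \ref{aAdd} and \ref{rMon}.
\end{proof}

We use Kruskal's theorem \cite{Kr} in the following form. In any infinite sequence of finite rooted trees labelled from a finite set, some tree maps into a later one by an injection preserving labels and the ancestor relation.

\begin{lem}\label{lemBasis}
Let $R$ be a set of moments, or a set of chains of equal length. There is a finite $B\subseteq R$ such that, for all $x\in R$ and all $\alpha$,
\[\vdash\Sim(x,\alpha)\to\bigvee_{b\in B}\Sim(b,\alpha).\]
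\end{lem}

\begin{proof}
Write $x\unlhd y$ if $\vdash\Sim(y,\alpha)\to\Sim(x,\alpha)$ for all $\alpha$. Every subset of a well-quasi-order has a finite basis, so it suffices to show that $\unlhd$ is a well-quasi-order.

View a moment $c$ as a tree with root labelled $(t_c,K_c)$ and immediate subtrees $\cl D_c$. Give the root of the whole tree an additional mark, so that the maps in Kruskal's theorem preserve roots. We claim that if such a map sends a node with subtree $c$ to a node with subtree $e$, then $c\unlhd e$. Each $d\in\cl D_c$ is sent to some $e'\in\sub(d')$ with $d'\in\cl D_e$. By Lemma \ref{lemBasic}.\ref{itSub} and induction on $c$, we have $\vdash\Sim(d')\to\Sim(d)$. Since $(t_c,K_c)=(t_e,K_e)$, the claim follows by \ref{rMon}. This settles the case of moments.

For chains of a fixed length, $\unlhd$ contains the relation which requires equal labels and $\unlhd$-related moments in each component. That relation is a finite product of well-quasi-orders.
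\end{proof}

Next we show that finitely many moments provably cover every space.

\begin{prop}\label{propCover}
There is a finite set $\cl M$ of moments such that, for each type $s$,
\[\vdash s\to\bigvee\{\Sim(m):m\in\cl M,\ s\in K_m\}.\]
\end{prop}

\begin{proof}
Let $\Theta=\{\psi:\Di\psi\in\Sigma\}$ and $\sigma(s)=\{\psi:\Di\psi\in s\}$. We treat the types with $\sigma(s)=\sigma$ by induction on the size of $\sigma\subseteq\Theta$. Let $\cl E$ be a finite set of moments which works for all types with $\sigma(s)\subsetneq\sigma$. Let $\cl G$ be the finite set of moments $c$ such that $\cl D_c\subseteq\cl E$ and every member of $\sigma$ occurs in $c$. Put $\xi=\bigvee_{c\in\cl G}\Sim(c)$. For $\cl D\subseteq\cl E$ define
\begin{align*}
\kappa_{\cl D}&=\bigwedge_{\psi\in\sigma}\Di\psi\wedge\bigwedge_{d\in\cl D}\Sim(d),\\
\chi_{\cl D}&=\neg\xi\wedge\bigwedge_{\psi\in\Theta\setminus\sigma}\neg\Di\psi\wedge\bigwedge_{e\in\cl E\setminus\cl D}\neg\Sim(e),
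\end{align*}
and $\theta_{\cl D}=\kappa_{\cl D}\wedge\chi_{\cl D}$. Note that $\kappa_{\cl D}$ is closed and $\chi_{\cl D}$ is open.

We prove $\vdash\neg\theta_{\cl D}$ by a secondary induction on the size of $\cl D$, omitting the subscript $\cl D$. Let $\Psi$ be the set of members of $\sigma$ which occur in no member of $\cl D$. We first claim that
\begin{equation}\label{eqCover}
\vdash\psi\wedge\chi\to\theta\qquad\text{for }\psi\in\Psi.
\end{equation}
We reason by cases on the types $s\ni\psi$.
\begin{itemize}
\item If $\sigma(s)\not\subseteq\sigma$, then $s$ contradicts $\chi$.
\item If $\sigma(s)\subsetneq\sigma$, then $s$ implies a disjunction of formulas $\Sim(e)$ with $e\in\cl E$ and $s\in K_e$. As $\psi$ occurs in each such $e$, we have $e\notin\cl D$. So again $s$ contradicts $\chi$.
\item If $\sigma(s)=\sigma$, then $s\wedge\chi$ implies $\bigvee_{\cl D'\subseteq\cl D}\theta_{\cl D'}$. The secondary induction hypothesis refutes all disjuncts other than $\theta$.
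\end{itemize}

Let $\Gamma=\{\psi\wedge\theta:\psi\in\Psi\}$. Since $\chi$ is open, \eqref{eqCover} gives $\vdash\theta\to\Di(\psi\wedge\theta)$ for $\psi\in\Psi$. Hence $\vdash\theta\to\tg\Gamma\Di\theta$ by \ref{rBaire}. Since $\kappa$ is closed, $\vdash\Di\theta\wedge\chi\to\theta$, and Lemma \ref{lemDer}.\ref{itLoc} yields $\vdash\theta\to\tg\Gamma\theta$.

By Lemma \ref{lemDer}.\ref{itSplit}, $\theta$ therefore implies a disjunction of formulas
\[\tg{\{s_\psi:\psi\in\Psi\}}(t\wedge\theta),\]
where $t$ and the $s_\psi$ are types, $\psi\in s_\psi$ and $\sigma(t)=\sigma(s_\psi)=\sigma$. For each disjunct, every member of $\sigma$ occurs in $c=(t,\{t\}\cup\{s_\psi:\psi\in\Psi\},\cl D)$. Thus $c$ is a moment in $\cl G$, and the disjunct implies $\Sim(c)$ by \ref{rMon}. So $\theta$ implies $\xi$ as well as $\neg\xi$, which completes the secondary induction.

Finally, let $\sigma(s)=\sigma$. Then $s\wedge\neg\xi$ implies $\bigvee_{\cl D\subseteq\cl E}\theta_{\cl D}$, whence $\vdash s\to\xi$. By Lemma \ref{lemBasic}.\ref{itRoot}, the moments $(s,\{s\},\{c\})$ with $c\in\cl G$ work for $s$.
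\end{proof}

By a \emph{successor} of a moment we mean a $\gen$-successor, and by a successor of a chain an $S$-successor.

\begin{prop}\label{propStep}
Every moment or chain $x$ has a finite set $N(x)$ of successors such that, for all $\alpha$,
\[\vdash\Sim(x,\nx\alpha)\to\nx\bigvee_{y\in N(x)}\Sim(y,\alpha).\]
\end{prop}

\begin{proof}
For a type $s$, let $C(s)$ be the set of pairs $(s',m)$ with $s\leadsto s'$, $m\in\cl M$ and $s'\in K_m$. By \eqref{eqTypes} and Proposition \ref{propCover},
\begin{equation}\label{eqNext}
\vdash s\to\bigvee_{(s',m)\in C(s)}\nx(s'\wedge\Sim(m)).
\end{equation}

\noindent{\sc Moments.} We use induction on $c$. For $d\in\cl D_c$, the induction hypothesis with $\alpha=\top$ gives $\vdash\Sim(d)\to\bigvee_{d'\in N(d)}\nx\Sim(d')$. Apply Lemma \ref{lemDer}.\ref{itSplit} to these implications and to \eqref{eqNext}, and then apply \ref{aCont}. We find that $\Sim(c,\nx\alpha)$ implies the disjunction of the formulas
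\[\nx\big\langle\{s'\wedge\Sim(m_s):s\in K_c\}\cup\{\Sim(d'):d\in\cl D_c\}\big\rangle(t'\wedge\Sim(m)\wedge\alpha).\]
The disjunction ranges over all choices of $(t',m)\in C(t_c)$, of $(s',m_s)\in C(s)$ for each $s\in K_c$, and of $d'\in N(d)$ for each $d\in\cl D_c$. Given such a choice, define $e$ by
\begin{gather*}
t_e=t',\qquad K_e=\{t'\}\cup\{s':s\in K_c\},\\
\cl D_e=\{m\}\cup\{m_s:s\in K_c\}\cup\{d':d\in\cl D_c\}.
\end{gather*}
Each type in $K_e$ belongs to $K_m$ or to some $K_{m_s}$, so $e$ is a moment. By construction $c\gen e$, and by \ref{rMon} the disjunct implies $\nx\Sim(e,\alpha)$. Let $N(c)$ consist of these moments $e$.
\medskip

\noindent{\sc Chains.} Let $w=(s,c)$. By \eqref{eqNext} and the case of moments, for every $\beta$,
\begin{equation}\label{eqWorld}
\vdash\Sim(w,\nx\beta)\to\nx\bigvee_{(s',m)\in C(s),\ e\in N(c)}\big(s'\wedge\Sim(m)\wedge\Sim(e)\wedge\beta\big).
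\end{equation}
For each disjunct, $v=(s',(s',\{s'\},\{m,e\}))$ is a world with $w\mathrel S v$. By Lemma \ref{lemBasic}.\ref{itRoot} the disjunct implies $\Sim(v,\beta)$. This settles chains of length one.

For a longer chain $w\bar u$, induction on length gives
\[\vdash\Di\Sim(\bar u,\nx\alpha)\to\bigvee_{\bar v\in N(\bar u)}\nx\Di\Sim(\bar v,\alpha).\]
Apply \eqref{eqWorld} to each $\beta=\Di\Sim(\bar v,\alpha)$. If $d$ is the moment of the first world of $\bar v$, then $\vdash\beta\to\Sim(d)$, because $\Sim(d)$ is closed. So this time we take $v=(s',(s',\{s'\},\{m,e,d\}))$. Then $v\bar v$ is a chain, it is a successor of $w\bar u$, and the disjunct implies $\Sim(v\bar v,\alpha)$.
\end{proof}

\section{The initial quasimodel}\label{secInit}

\begin{defn}
A moment or chain $x$ is \emph{possible} if $\Sim(x)$ is consistent. The \emph{initial quasimodel} $Q$ is the set of possible worlds, equipped with $\peq$, $S$ and $\ell$.
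\end{defn}

\begin{lem}\label{lemQ}
\begin{enumerate}
\item A world is possible if and only if its moment is. The set $Q$ is upward closed, and a chain is possible if and only if its worlds lie in $Q$.
\item\label{itDi} For $w\in Q$ and $\Di\psi\in\Sigma$, we have $\Di\psi\in\ell(w)$ if and only if $\psi\in\ell(v)$ for some $v\seq w$.
\item\label{itSer} Every possible moment or chain has a possible successor.
\item Some $w_*\in Q$ has $\varphi_*\in\ell(w_*)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lemBasic}.\ref{itSub}, $\vdash\Sim(c)\to\Di\Sim(v)$ whenever $(s,c)\peq v$. Hence every such $v$ is possible if $c$ is. It also follows that $\Sim(\bar w)$ is provably equivalent to $\Sim(w_0)$ for each chain $\bar w$. This gives the first item.

In the second item, the forward direction is part of the definition of a moment. Conversely, if $\psi\in\ell(v)$ and $v\seq w$, then $\vdash\Sim(w)\to\Di\psi$. As $\Sim(w)$ is consistent and implies $\ell(w)$, we get $\Di\psi\in\ell(w)$.

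The third item follows from Proposition \ref{propStep} with $\alpha=\top$. For the fourth, apply Proposition \ref{propCover} to a type containing $\varphi_*$.
\end{proof}

\section{$\omega$-Sensibility}\label{secOm}

The quasimodels of \cite{FDnd,DF} are $\omega$-sensible, meaning that each world can realize its eventualities along some path. We need the same property for generic types in the case of $\DB$, and for chains in the case of $\DA$.

\begin{prop}\label{propOm}
Let $x$ be a possible world or moment if the calculus is $\DB$, and a possible chain if it is $\DA$. Let $R$ be the least set containing $x$ and closed under taking possible successors. If $\ev\psi\in\tau(x)$, then $\psi\in\tau(y)$ for some $y\in R$.
\end{prop}

\begin{proof}
Take $B\subseteq R$ as in Lemma \ref{lemBasis} and a variable $p\notin\Sigma$. Then
\[I(p)=\bigvee_{b\in B}\Sim(b,p)\]
is a context of the relevant calculus.

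Let $b\in B$ and $y\in N(b)$. If $y$ is possible, then $y\in R$, and so $\vdash\Sim(y,p)\to I(p)$. Otherwise $\vdash\neg\Sim(y,p)$ by Lemma \ref{lemBasic}.\ref{itPar}. Proposition \ref{propStep} therefore yields
\[\vdash I(\nx p)\to\nx I(p).\]

Suppose that $\psi\notin\tau(b)$ for all $b\in B$. Then $\vdash\neg I(\psi)$ by Lemma \ref{lemBasic}.\ref{itPar}, and \ref{rInd} gives $\vdash\neg I(\ev\psi)$. But $\ev\psi\in\tau(x)$, so $\Sim(x)$ provably implies $\Sim(x,\ev\psi)$ and hence $I(\ev\psi)$. This contradicts the possibility of $x$.
\end{proof}

\section{From quasimodels to models}\label{secMod}

\subsection{The Cantor space}

In this subsection the calculus is $\DB$. A \emph{path} is a finite or infinite sequence $\pi$ in $Q$ with $\pi_n\mathrel S\pi_{n+1}$. It is \emph{generic} if $\pi_n=(t_{c_n},c_n)$ with $c_n\gen c_{n+1}$ for all $n$. A path $\pi'$ extending $\pi$ \emph{realizes} $\pi$ if, whenever $\ev\psi\in\ell(\pi_n)$, there is $m\ge n$ with $\psi\in\ell(\pi'_m)$. A \emph{run} is an infinite path which realizes itself. Finally, $\pi'$ \emph{lies above} $\pi$ if $\pi_n\peq\pi_n'$ wherever both are defined.

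\begin{lem}\label{lemPaths}
Let $\gamma$ be a finite generic path starting at $(t_c,c)$.
\begin{enumerate}
\item\label{itRun} Every finite path extends to a run.
\item\label{itReal} Some longer finite generic path realizes $\gamma$.
\item\label{itAbove} If $\gamma$ lies above a run $\pi$, then so does some generic extension of $\gamma$ by one step.
\item\label{itSame} For each $s\in K_c$, some run starts at $(s,c)$ and has the same moments as $\gamma$ wherever $\gamma$ is defined.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eqSens}, an eventuality which a finite path has not realized belongs to its last label. Applying Proposition \ref{propOm} to the finitely many eventualities in turn, and then Lemma \ref{lemQ}.\ref{itSer}, we obtain a longer path realizing the given one. Doing this with moments gives the second item, and repeating it indefinitely with worlds gives the first. The third follows from Lemma \ref{lemConf}, as $Q$ is upward closed. For the fourth, follow clause (b) of the definition of $\gen$ along $\gamma$, and extend the resulting path to a run.
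\end{proof}

As in \cite{FDnd}, we regard the runs as a subspace of $Q^\omega$, where $Q$ has the topology of upward closed sets. Thus a basic neighbourhood of $\pi$ consists of the runs lying above a finite initial segment of $\pi$. The shift is a continuous map on this space.

\begin{defn}
A \emph{chart} is a pair $(Z,h)$, where $Z$ is homeomorphic to a non-empty closed subset of $2^\omega$ and $h$ maps $Z$ continuously to runs. We write $h_0(z)$ for the first world of $h(z)$. The chart \emph{lies above} a path if all its runs do.

A \emph{defect} is a pair $(z,v)$ such that $v\seq h_0(z)$ but $z$ is not in the closure of $h_0^{-1}(v)$. A chart without defects is \emph{full}. A world $v\in Q$ is \emph{good} if above every finite path starting at $v$ lies a full chart $(Z,h)$ with $v$ in the range of $h_0$.
\end{defn}

\begin{lem}\label{lemExt}
Let $(Z,h)$ be a chart such that $v$ is good for each defect $(z,v)$. Then there is a full chart $(Z',h')$ such that $Z$ is a subspace of $Z'$ and $h'$ extends $h$. If $(Z,h)$ lies above a finite path $\rho$, then $(Z',h')$ may be chosen to do so too.
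\end{lem}

\begin{proof}
Assume that $Z\subseteq2^\omega$. The range of $h_0$ is compact, so it is covered by finitely many of the finite open sets $\{v:v\seq w\}$. Hence the set $V$ of worlds appearing in defects is finite. We work in the Cantor space $(\{0,1\}\sqcup V)^\omega$, writing $[a]$ for the set of sequences which extend the word $a$.

Consider the pairs $(b,v)$ such that $b$ is a binary word and some defect $(z,v)$ has $z\in[b]$. If $\rho$ is given, we also require $b$ to be at least as long as $\rho$. For each such pair choose one such point $z_{b,v}$. By forward confluence, there is a path of $|b|$ steps which starts at $v$ and lies above $h(z_{b,v})$. As $v$ is good, above this path lies a full chart containing a run that starts at $v$. Identify its domain with a closed set $Y_{b,v}\subseteq[bv]$.

The sets $[bv]$ are clopen, pairwise disjoint and disjoint from $2^\omega$. Let $(Z',h')$ be the union of $(Z,h)$ and the chosen charts. It lies above $\rho$, if $\rho$ is given.

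The set $Z'$ is closed. Indeed, every non-binary sequence lies in some $[bv]$, where $Z'$ is closed or empty. A binary sequence outside $Z$ has a prefix $a$ with $[a]\cap Z=\varnothing$, and then also $[a]\cap Z'=\varnothing$.

Continuity need only be checked at points $z\in Z$. Given $n$, choose a prefix $a$ of $z$ with $|a|\ge n$ such that all runs on $Z\cap[a]$ lie above the first $n$ steps of $h(z)$. If $Y_{b,v}$ meets $[a]$, then $b$ extends $a$, so $z_{b,v}\in[a]$ and $|b|\ge n$. Hence the runs on $Y_{b,v}$ lie above those steps as well.

Finally, each $Y_{b,v}$ is open in $Z'$ and has no defects. If $(z,v)$ was a defect of $Z$, then for every long enough prefix $b$ of $z$ the set $Y_{b,v}\subseteq[b]$ has a run starting at $v$. So $(Z',h')$ is full.
\end{proof}

The next lemma is where generic paths are used. We spread the types of a moment over a countable dense subset of $2^\omega$, and assign generic runs to all remaining points.

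\begin{lem}\label{lemGood}
Every world of $Q$ is good.
\end{lem}

\begin{proof}
We use induction on the height of its moment $c$. Let $K_c=\{s_0,\dots,s_{r-1}\}$ and let $\rho$ be a finite path starting at a world with moment $c$. It suffices to build a chart $(2^\omega,h)$ above $\rho$ such that $h_0$ takes exactly the values $(s_j,c)$, each on a dense set. The defects of this chart involve only moments of smaller height, so Lemma \ref{lemExt} then applies.

To each binary word $b$ we assign a run $\pi^b$ and a finite generic path $\gamma^b$ which starts at $(t_c,c)$ and lies above $\pi^b$. All choices are provided by Lemma \ref{lemPaths}.
\begin{itemize}
\item For the empty word $\varepsilon$, let $\pi^\varepsilon$ extend $\rho$ and let $\gamma^\varepsilon$ be as long as $\rho$.
\item Let $\pi^{b0}=\pi^b$, and let $\gamma^{b0}$ extend $\gamma^b$ by one step while lying above $\pi^b$.
\item Let $\gamma^{b1}$ be a longer generic path realizing $\gamma^b$. Let $\pi^{b1}$ start at $(s_{|b|\bmod r},c)$ and have the same moments as $\gamma^{b1}$ wherever the latter is defined.
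\end{itemize}
Note that $\gamma^b$ has at least $|b|$ steps. If $z=b0^\omega$, put $h(z)=\pi^b$; this does not depend on the choice of $b$. If $z$ has infinitely many $1$s, let $h(z)$ be the union of the $\gamma^b$ over all prefixes $b$ of $z$. This is a run by the third clause.

By construction, $h_0$ takes only the values $(s_j,c)$. Each is taken on every $[b]$, at a point of the form $b0^i10^\omega$. The construction also ensures the following:
\begin{quote}
$(*)$ If $z\in[b]$, and either $z\ne b0^\omega$ or $b$ ends in $1$, then $h(z)$ has the same moments as $\gamma^b$ wherever $\gamma^b$ is defined.
\end{quote}
Recall that $\peq$ depends only on moments. If $z=b0^\omega$, then by $(*)$ all runs on $[b]$ lie above the first $|b|$ steps of $h(z)=\pi^b$, since $\gamma^b$ does. If $z$ has infinitely many $1$s and $b$ is a prefix of $z$ ending in $1$, then by $(*)$ all runs on $[b]$ have the same moments as $h(z)$ for $|b|$ steps. In both cases $b$ can be taken arbitrarily long, so $h$ is continuous.

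Lastly, $h(0^\omega)$ extends $\rho$, and $(*)$ for $b=\varepsilon$ shows that all other runs lie above $\rho$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thmB}
For $\varphi\in\cl L$, the following are equivalent:
\begin{enumerate}
\item $\DB\vdash\varphi$;
\item $\varphi$ is valid on all hereditarily Baire spaces;
\item $\varphi$ is valid on the Cantor space.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement implies the second by Theorem \ref{thmSound}, and the second implies the third. It remains to satisfy the consistent formula $\varphi_*$ on the Cantor space.

By Lemma \ref{lemGood}, there is a full chart $(Z_0,h^0)$ with a run starting at $w_*$. Given $(Z_n,h^n)$, compose $h^n$ with the shift. By Lemmas \ref{lemExt} and \ref{lemGood}, the resulting chart extends to a full chart $(Z_{n+1},h^{n+1})$. Let $X$ be the topological sum of the spaces $\{n\}\times Z_n\times2^\omega$, and put
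\[f(n,z,y)=(n+1,z,y),\qquad\lambda(n,z,y)=\ell(h^n_0(z)).\]
Then $f$ is continuous, and the orbit of $(n,z,y)$ carries the labels of the run $h^n(z)$. This gives conditions (b) and (c) of Lemma \ref{lemTruth}. By continuity and fullness, the worlds which $h^n_0$ attains in every neighbourhood of $z$ are exactly those above $h_0^n(z)$, and on some neighbourhood it attains no others. So (a) follows from Lemma \ref{lemQ}.\ref{itDi}, and $\varphi_*$ is satisfied on $X$.

The one-point compactification $X\cup\{\infty\}$ is compact, metrizable, zero-dimensional and without isolated points. By Brouwer's characterization it is a Cantor space. Setting $f(\infty)=\infty$ extends $f$ continuously. Since $X$ is open and $f[X]\subseteq X$, formulas of $\cl L$ keep their truth values at points of $X$.
\end{proof}

\subsection{Alexandrov spaces}

\begin{theorem}\label{thmA}
A formula $\varphi\in\cl L$ is derivable in $\DA$ if and only if it is valid on all Alexandrov spaces.
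\end{theorem}

\begin{proof}
By Theorem \ref{thmSound}, it suffices to satisfy the $\DA$-consistent formula $\varphi_*$ on a poset. Let $T$ be the countable set of possible chains, ordered by the prefix relation. Call $g\colon T\to T$ a \emph{transition} if it is monotone and $\bar u\mathrel S g(\bar u)$ for all $\bar u$.

If $\bar w\mathrel S\bar v$ in $T$, then some transition $g$ maps $\bar w$ to $\bar v$. We define it by recursion on length. Map the prefixes of $\bar w$ to the corresponding prefixes of $\bar v$, and any other chain of length one to a possible successor. Map any other chain $\bar uu$ to $g(\bar u)u'$, where $u'$ is an $S$-successor of $u$ above the last world of $g(\bar u)$. Such a $u'$ exists by forward confluence, and it lies in $Q$.

We now choose transitions $g_0,g_1,\dots$ in stages. List the triples $(\bar u,n,\ev\psi)\in T\times\mathbb N\times\Sigma$ so that each appears infinitely often. Suppose that $g_0,\dots,g_{m-1}$ have been chosen and that $(\bar u,n,\ev\psi)$ is the current triple. If $n\le m$, let $\bar v=g_{m-1}\cdots g_n(\bar u)$. If moreover $\ev\psi\in\tau(\bar v)$, then Proposition \ref{propOm} gives a finite $S$-path in $T$ from $\bar v$ to a chain whose last label contains $\psi$. We choose the next transitions so as to follow this path. In every case we end the stage by choosing one more transition. If $\Sigma$ contains no eventualities, any sequence of transitions will do.

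Let $X$ be the disjoint union of the posets $T\times\{n\}$, and put
\[f(\bar u,n)=(g_n(\bar u),n+1),\qquad\lambda(\bar u,n)=\tau(\bar u).\]
The map $f$ is monotone and hence continuous. Condition (a) of Lemma \ref{lemTruth} follows from Lemma \ref{lemQ}.\ref{itDi}, and (b) from the definition of $S$. For (c), let $\ev\psi\in\lambda(\bar u,n)$ and consider a stage with $m\ge n$ which treats $(\bar u,n,\ev\psi)$. By \eqref{eqSens}, the eventuality has either been realized already or is realized during that stage. Thus $\varphi_*$ holds at $(w_*,0)$.
\end{proof}

\begin{cor}
The Cantor space, compact metric spaces, complete metric spaces, compact Hausdorff spaces and locally compact Hausdorff spaces all have the same dynamic topological logic. This logic and that of Alexandrov spaces are computably enumerable and undecidable.
\end{cor}

\begin{proof}
Each listed class contains the Cantor space and consists of hereditarily Baire spaces, so Theorem \ref{thmB} applies. Derivations in both calculi are finite and can be checked effectively, so Theorems \ref{thmB} and \ref{thmA} give enumerability. Undecidability is Proposition \ref{propUnd} in Appendix \ref{apUnd}.
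\end{proof}

\section*{Concluding remarks}

The two calculi share the rule \ref{rInd}, which is sound whenever the sets annihilated by a context are closed under countable unions. It is natural to ask which other classes of spaces can be captured by a suitable choice of contexts.

Our results do not cover the Euclidean spaces. Local connectedness validates further formulas, such as $\Box\hf(\Box p\vee\Box\neg p)\wedge\hf p\to\Box\hf p$, and our charts are totally disconnected. We also leave open whether the calculi are complete for all of $\cl L^+$, and whether \ref{rInd} can be replaced by a rule without a fresh variable.

\appendix

\section{Soundness}\label{apSound}

We first record the properties of small sets. The last is an analogue of the Banach category theorem. A \emph{witness} for $P$ is a non-empty set in which $P$ and all members of the family under consideration are dense.

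\begin{lem}\label{lemSmall}
The following hold in both readings.
\begin{enumerate}
\item\label{itIdeal} The $\cl A$-small sets form an ideal.
\item\label{itUnion} A set which is $(\cl A\cup\{A\})$-small and $(\cl A\cup\{B\})$-small is $(\cl A\cup\{A\cup B\})$-small.
\item\label{itPre} If $f$ is continuous and $P$ is $\cl A$-small, then $f^{-1}P$ is $\{f^{-1}A:A\in\cl A\}$-small.
\item\label{itBanach} If each point of $P$ has an open neighbourhood $U$ such that $U\cap P$ is $\cl A$-small, then $P$ is $\cl A$-small.
\end{enumerate}
\end{lem}

\begin{proof}
A set dense in $D$ is dense in each relatively open subset of $D$. If $A\cup B$ is dense in $D$ and $A$ is not, then $B$ is dense in the non-empty relatively open set $D\setminus\overline{A\cap D}$. This proves the first two items for thin sets. For meagre sets the first item is clear, and the second follows by intersecting the pieces of the two decompositions. For the third, if $D$ is a witness for $f^{-1}P$, then $f[D]$ is a witness for $P$; moreover, preimages commute with unions.

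For the fourth, well-order the neighbourhoods as $(U_\xi)_\xi$ and write
\[(P\cap U_\xi)\setminus\bigcup_{\eta<\xi}U_\eta=\bigcup_nP_{\xi,n}\]
with each $P_{\xi,n}$ thin. In the $\mathsf A$-reading we use only $n=0$. It suffices to show that $P_n=\bigcup_\xi P_{\xi,n}$ is thin. Suppose that $D$ is a witness for $P_n$, and let $\xi$ be least such that $D$ meets $U_\xi$. Then $D\cap U_\xi\cap P_n\subseteq P_{\xi,n}$. So $D\cap U_\xi$ is a witness for $P_{\xi,n}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSound}]
The first three axioms and the first two rules are clearly sound. For \ref{aRefl}, if $x$ satisfies $\bigwedge\Gamma$, then $\{x\}$ is a witness for any set containing $x$. Axiom \ref{aClosed} holds because $\val{\tg\Gamma\varphi}$ is closed by definition. Axioms \ref{aAdd}, \ref{aSide} and \ref{aCont} follow from items \ref{itIdeal}, \ref{itUnion} and \ref{itPre} of Lemma \ref{lemSmall}, respectively.

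For \ref{aDense}, let $C=\val{\tg\Gamma\varphi}$ and let $U$ be an open set meeting $C$. By Lemma \ref{lemSmall}.\ref{itBanach}, $\val\varphi\setminus C$ is small. Hence $U\cap\val\varphi\cap C$ is not small, and so it has a witness $D$. Then $D$ meets $U$, and $D\subseteq C$ because $C$ is closed. As $\val\gamma$ is dense in $D$, the set $U$ meets $\val\gamma\cap C$.

For \ref{rMon}, assume that the premises are valid and let $P\subseteq\val\varphi$. A witness for $P$ relative to $\Gamma$ is also a witness relative to $\Delta$. So subsets of $\val\varphi$ which are thin for $\Delta$ are thin for $\Gamma$, and the same then holds for small subsets. Since $\val\varphi\subseteq\val\psi$, the conclusion is valid.

For \ref{rBaire}, the premises imply that each $\val\gamma$ is dense in the closed set $D=\val{\Di\theta}$. Every subset of $D$ which is thin for $\Gamma$ is therefore nowhere dense in $D$. If an open set $U$ meets $\val\theta$, then $U\cap D$ is non-empty and open in $D$, so it is not thin. If $D$ is a Baire space, then $U\cap D$ is not a countable union of thin sets either.

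For \ref{rInd}, assume that the premises are valid. Validity is closed under substitution, so $I(\nx^{n+1}\varphi)\to\nx I(\nx^n\varphi)$ is valid for each $n$. By induction, so is $\neg I(\nx^n\varphi)$. It remains to see that, in a fixed model, the values $P$ of $p$ which make $I(p)$ empty are closed under countable unions. For $\DA$ this holds because closure commutes with arbitrary unions in an Alexandrov space. For $\DB$ it is clear for the disjuncts $\alpha\wedge p$. By Lemma \ref{lemSmall}.\ref{itBanach}, a disjunct $\tg\Gamma(\alpha\wedge p)$ is empty exactly when $\val\alpha\cap P$ is meagre for $\Gamma$, and meagre sets are closed under countable unions.
\end{proof}

\section{Undecidability}\label{apUnd}

Let $\cl L_1$ consist of the formulas of $\cl L$ with no $\ev$ in the scope of $\Di$. Konev et al.~\cite{KKWZ} proved that validity of $\cl L_1$-formulas on the class of all spaces is undecidable. The standard ultrafilter extension transfers this result to our classes.

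\begin{prop}\label{propUnd}
Every satisfiable $\cl L_1$-formula is satisfiable on a hereditarily Baire space and on an Alexandrov space. Hence the logics of both classes are undecidable.
\end{prop}

\begin{proof}
Given a model on $(X,f)$, let $X'$ be the set of ultrafilters on $X$, and write $\widehat A=\{u:A\in u\}$. Put $f'(u)=\{A:f^{-1}A\in u\}$ and interpret $p$ as $\widehat{\val p}$. We consider two topologies on $X'$. The first has as a basis the sets $\widehat U$ with $U$ open. The second is the Alexandrov topology in which $u\le v$ if each open set in $u$ belongs to $v$.

Since $f'^{-1}\widehat A=\widehat{f^{-1}A}$, the map $f'$ is continuous for both. In both, the interior of $\widehat A$ is $\widehat{\operatorname{int}A}$. For the first topology, this is because $\widehat U\subseteq\widehat A$ if and only if $U\subseteq A$. For the second, the open members of $u$ together with $X\setminus A$ extend to an ultrafilter exactly when $\operatorname{int}A\notin u$.

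Thus each $\ev$-free formula $\psi$ has value $\widehat{\val\psi}$. As $f'$ acts like $f$ on principal ultrafilters, each $\cl L_1$-formula has the same truth value at a point and at its principal ultrafilter.

It remains to check that the first topology is hereditarily Baire. Let $D$ be closed, let $O_0,O_1,\dots$ be dense open subsets of $D$, and let $O$ be a non-empty open subset of $D$. Choose open sets $U_0\supseteq U_1\supseteq\cdots$ with $\varnothing\ne\widehat{U_n}\cap D\subseteq O\cap O_n$. The sets $\widehat{U_n}\cap D$ are closed in the compact Stone topology on $X'$, so they have a common point. This point lies in $O\cap\bigcap_nO_n$.
\end{proof}

\end{document}
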